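\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^{d-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qq}{\mathfrak{q}}

\begin{document}
\title[Supply, demand and interface]{Supply, Demand and Interface: the sharp two-sided uncertainty principle for the Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wasserstein distance, uncertainty principle, nodal set, needle decomposition.}
\subjclass[2020]{49Q22, 28A75, 49Q20}

\begin{abstract}
Let $f$ be a continuous function with mean zero on $[0,1]^d$, $d\geq 2$, or on any convex body. Let $a\geq b$ be the larger and the smaller of $\|f_+\|_{L^\infty}$ and $\|f_-\|_{L^\infty}$. We prove
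$$ W_1(f_+,f_-)\cdot \HH\{f=0\} \geq \frac{\|f\|_{L^1}^2}{4\, a^{1-1/d}\, b^{1/d}}\,.$$
This gains the unbounded factor $(a/b)^{1/d}$ over the known forms of the Sagiv--Steinerberger uncertainty principle. We also find the exact constant for every pair $(a,b)$ and all cases of equality. As $a/b$ grows, the extremizers pass from flat layers to spherical shells and then to balls. More generally, a lower bound for the square root of this product by an integral $\int\Psi(f)$ holds for all functions as soon as it holds for radial functions with one sign change.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Introduction.}
Let $\Omega\subset\R^d$, $d\geq 2$, be bounded, open and convex, and let $f\not\equiv0$ be a bounded function on $\Omega$ with mean zero. We regard $f_+=\max(f,0)$ as a supply and $f_-=\max(-f,0)$ as a demand. Both have mass
$$ m=\tfrac12\|f\|_{L^1}.$$
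The cost of serving the demand is the Wasserstein distance
$$W_p(f_+,f_-)=\inf_\gamma \|x-y\|_{L^p(\gamma)},\qquad 1\le p\le\infty,$$
where $\gamma$ runs over the measures on $\Omega\times\Omega$ with marginals $f_+dx$ and $f_-dx$. Extending a planar result of Steinerberger \cite{stein}, Sagiv and Steinerberger \cite{ss} proved for continuous functions on the cube that
\begin{equation}\label{eq:ss}
W_1(f_+,f_-)\cdot\HH\{f=0\}\gtrsim_d \left(\frac{\|f\|_{L^1}}{\|f\|_{L^\infty}}\right)^{\alpha}\|f\|_{L^1}
\end{equation}
with $\alpha=4-1/d$. Carroll, Massaneda and Ortega-Cerd\`a \cite{cmo} obtained $\alpha=2-1/d$. Cavalletti and Farinelli \cite{cf} reached $\alpha=1$, with the constant $1/8$, on a class of spaces that includes convex domains; see also De Ponti and Farinelli \cite{df}. Du and Sagiv \cite{ds} found the best constant and the extremizers on an interval.

Two thin adjacent layers of opposite sign show that $\alpha<1$ is impossible \cite{cmo}. A second example, from \cite{ss}, consists of tall narrow bumps over a constant negative background. It behaves like $\alpha=(d-1)/d$, the value suggested there as the possible endpoint, and on this example the estimate with $\alpha=1$ loses an unbounded factor. The reason is that $\|f\|_{L^\infty}$ records only one of two relevant numbers.
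\begin{quote}
If the supply is much denser than the demand, then it needs much more room after transport than before. The best interface is then curved, and its efficiency depends on both densities and on the dimension.
\end{quote}
We determine this dependence exactly.

\subsection{Main Results.}
The extremizers are step functions, so we measure the interface by perimeter. A Borel set $E\subset\Omega$ \emph{separates} $f$ if $f\geq0$ a.e.\ on $E$ and $f\le0$ a.e.\ on $\Omega\setminus E$. We write $P(E)$ for the perimeter of $E$ relative to $\Omega$. If $f$ is continuous, then $E=\{f>0\}$ separates $f$ and
$$P(E)\leq\HH(\partial E\cap\Omega)\le \HH\{x\in\Omega:f(x)=0\},$$
so all our lower bounds apply to the nodal set. For $a,b>0$ and $-b\leq\kappa\leq a$ let
\begin{equation}\label{eq:w}
w(\kappa)=\frac{d^2}{d+1}\cdot\frac{a(1-\kappa/a)^{1+1/d}+b(1+\kappa/b)^{1+1/d}-a-b}{\kappa^2},
\end{equation}
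extended by continuity to $w(0)=\frac12(\frac1a+\frac1b)$, and put
$$c_d(a,b)=\min_{-b\le\kappa\le a}w(\kappa).$$

\begin{theorem}\label{thm:main}
Let $f$ have mean zero, let $-b\leq f\leq a$, and let $E$ separate $f$. Then
\begin{equation}\label{eq:main}
W_1(f_+,f_-)\cdot P(E)\geq c_d(a,b)\, m^2 .
\end{equation}
The constant is optimal for all $\Omega$, $a$ and $b$. It remains optimal if $f$ is required to be continuous and $P(E)$ is replaced by $\HH\{f=0\}$.
\end{theorem}

Since $c_d(a,b)=c_d(b,a)$, we may assume $a\geq b$. For $0<\kappa\le a$, the number $w(\kappa)$ is the value of $W_1P/m^2$ for the radial function
\begin{equation}\label{eq:g}
g_\kappa=a\one_{\{r_0<|x|<1\}}-b\one_{\{1<|x|<r_1\}},\qquad r_0^d=1-\frac\kappa a,\quad r_1^d=1+\frac\kappa b,
\end{equation}
separated by the unit ball. The limit $\kappa\to0$ corresponds to flat layers. For $\kappa=a$ the supply fills the ball.

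\begin{proposition}
Let $a\geq b$. Then $w$ has a unique minimizer $\kappa_*$, and
\begin{equation}\label{eq:size}
1\leq a^{1-1/d}\,b^{1/d}\,c_d(a,b)\leq 2d.
\end{equation}
There is a threshold $\tau_d>1$ such that $\kappa_*=0$ if $a=b$, $0<\kappa_*<a$ if $1<a/b<\tau_d$, and $\kappa_*=a$ if $a/b\geq\tau_d$. In the last case
$$c_d(a,b)=\frac{d^2}{d+1}\cdot\frac{a+b}{a^2}\left(\Big(1+\frac ab\Big)^{1/d}-1\right).$$
In the plane $\tau_2=8$, and $c_2(a,b)=\frac12(a^{1/3}+b^{1/3})(ab)^{-2/3}$ for $b\leq a\leq 8b$.
\end{proposition}

H\"older's inequality gives $W_p\geq m^{1/p-1}W_1$, and hence the following.

\begin{corollary}
Let $a\geq b$ be the larger and the smaller of $\|f_+\|_{L^\infty}$ and $\|f_-\|_{L^\infty}$, and let $E$ separate $f$. For all $1\leq p\leq\infty$,
\begin{equation}\label{eq:cor}
W_p(f_+,f_-)\cdot P(E)\geq\frac{m^{1+1/p}}{a^{1-1/d}\,b^{1/d}}\,.
\end{equation}
For every $p$ and every $a\ge b$, a rescaled copy of $g_a$ attains this bound up to the factor $2d$.
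\end{corollary}

The inequalities in \cite{cf,df} have $a$ in the denominator. The two agree in order when $a\sim b$, as for the thin layers. For the bumps of \cite{ss} one has $b\sim m$, and \eqref{eq:cor} gives the exponent $(d-1)/d$.

When $a=b$, Theorem \ref{thm:main} gives the lower bound $\|f\|_{L^1}^2/(4a)$. This constant appears in one dimension in \cite{ds} and, for differences of characteristic functions in two and three dimensions, in the work of Peletier and R\"oger \cite{pr} and of Lussardi, Peletier and R\"oger \cite{lpr} on membranes. Our contribution is the dependence on $a/b$. For two-valued densities transported to the uniform measure, the scaling of \eqref{eq:cor} can also be read off from the interpolation inequalities of Cinti and Otto \cite{co} and Ledoux \cite{led}. These involve the total variation in place of the nodal set and do not give sharp constants.

We next describe all cases of equality. For $a>b$, let $r_0,r_1$ be the radii in \eqref{eq:g} for $\kappa=\kappa_*$.

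\begin{theorem}\label{thm:eq}
Let $a\geq b$. Equality holds in \eqref{eq:main} if and only if, after changes on null sets, $\Sigma=\partial E\cap\Omega$ is a smooth hypersurface of finite area with outer normal $\nu$, and the following hold for some $R>0$.
\begin{enumerate}
\item If $a>b$, each component of $\Sigma$ lies in a sphere of radius $R$, with $\nu$ pointing away from the center; put $\delta_-=(1-r_0)R$ and $\delta_+=(r_1-1)R$. If $a=b$, each component lies in a hyperplane; put $\delta_\pm=R$.
\item The map $(z,t)\mapsto z+t\nu(z)$ sends $\Sigma\times(-\delta_-,\delta_+)$ into $\Omega$ and is one-to-one outside a null set. Moreover $f=a$ on the image of $\{t<0\}$, $f=-b$ on the image of $\{t>0\}$, and $f=0$ elsewhere.
\end{enumerate}
\end{theorem}

For instance, if $a>b$, disjoint copies of $g_{\kappa_*}$ of a common size are extremal.

The optimality of radial functions is not tied to supremum norms. A \emph{cell} is a bounded, compactly supported radial function $g$ on $\R^d$ with mean zero, together with a ball centered at the origin such that the ball or its complement separates $g$. We write $P(g)$ for the area of its boundary sphere.

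\begin{theorem}\label{thm:radial}
Let $\Psi:\R\to[-\infty,\infty)$ be a Borel function that is bounded above on bounded sets, with $\Psi(0)=0$. The inequality
$$\int_\Omega\Psi(f)\,dx\leq\sqrt{W_1(f_+,f_-)\cdot P(E)}$$
holds for all bounded $f$ with mean zero and all separating sets $E$ if and only if
$$\int_{\R^d}\Psi(g)\,dx\leq\sqrt{W_1(g_+,g_-)\cdot P(g)}\qquad\mbox{for every cell } g.$$
\end{theorem}

No convexity or symmetry of $\Psi$ is needed. In particular, the best constant in any such inequality is the same on all convex domains. Inequality \eqref{eq:main} is the case in which $\Psi(y)=\frac12\sqrt{c_d(a,b)}\,|y|$ on $[-b,a]$ and $\Psi=-\infty$ elsewhere.

A different argument gives the exact constant at the other end of the range of $p$, provided $a/b$ is large.

\begin{theorem}\label{thm:inf}
Under the assumptions of Theorem \ref{thm:main},
$$W_\infty(f_+,f_-)\cdot P(E)\geq\frac da\left(\Big(1+\frac ab\Big)^{1/d}-1\right)m.$$
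If $a/b\geq 2^d-1$, then equality holds for rescaled copies of $g_a$.
\end{theorem}

We do not determine the exact constant for $W_p$ in the remaining cases; see \S\ref{sec:open}.

\subsection{Applications.}
Let $\rho\not\equiv1$ be a continuous probability density on $[0,1]^d$ that has to serve a uniform demand. The function $f=\rho-1$ satisfies $f_-\leq1$, so \eqref{eq:cor} gives
$$W_1(\rho,1)\cdot\HH\{\rho=1\}\geq\frac{\|\rho-1\|_{L^1}^2}{4\,\|\rho-1\|_{L^\infty}^{(d-1)/d}}\,.$$
In this setting the exponent $(d-1)/d$ is therefore correct, and the example of \cite{ss} shows that it cannot be lowered.

As in \cite{ss}, there is also a consequence for Sturm--Liouville theory. Suppose that $f$ is continuous on the cube and orthogonal to all Neumann eigenfunctions with eigenvalue below $\lambda$. Then $W_1(f_+,f_-)\lesssim_d\lambda^{-1/2}\|f\|_{L^1}$, by \cite[Theorem 3]{cmo} applied to the even extension of $f$ to a flat torus. With $a\geq b$ as in the Corollary,
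$$\HH\{f=0\}\gtrsim_d\sqrt\lambda\,\frac{\|f\|_{L^1}}{a^{1-1/d}\,b^{1/d}}\,.$$

\section{Proof of Theorem \ref{thm:main}}

\subsection{Outline.}
Following Cavalletti and Farinelli \cite{cf}, we decompose $\Omega$ into the rays of the optimal transport. On each ray we split $f$ into pieces that change sign once. We compare each piece with a radial function whose curvature is read off from the ray. This comparison uses volume as a coordinate, in the spirit of the mass coordinates of \cite{pr}. It preserves the distribution of the piece and the size of its interface, and it does not increase the cost. Throughout, $\theta=1-1/d$.

\subsection{Radial functions.}\label{sec:cells}
For $k\in\R$ and $1+dks\geq0$ let
$$\ell_k(s)=\int_0^s(1+dk\sigma)^{-\theta}\,d\sigma.$$
This is the inverse of $t\mapsto\int_0^t(1+k\sigma)^{d-1}d\sigma$. Thus $\ell_k(s)$ is the signed distance from a sphere of curvature $k$ at which the volume $s$ per unit area has been swept out.

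A \emph{profile} is a bounded function $\varphi$ with mean zero on a bounded open interval $S\ni0$, such that $\varphi\geq0$ for $s<0$ and $\varphi\leq0$ for $s>0$. We call $k$ \emph{admissible} if $1+dks>0$ on $S$.

\begin{lemma}\label{lem:bath}
Let $\varphi$ be a profile with $-b\leq\varphi\leq a$ and $M=\int\varphi_+>0$, and let $k$ be admissible. Then $dkM\in[-b,a]$ and
$$\int_S|\ell_k\varphi|\,ds\geq M^2\,w(dkM),$$
with equality if and only if $\varphi=a\one_{(-M/a,0)}-b\one_{(0,M/b)}$ a.e.
\end{lemma}

\begin{proof}
The bounds on $\varphi$ force $(-M/a,M/b)\subset S$, which gives the first claim. On each side of $0$, the function $|\ell_k(s)|$ is strictly increasing in $|s|$. Hence the stated step function is the unique minimizer. Put $\kappa=dkM$. After a rescaling and an integration by parts, its value is $M^2$ times
\begin{equation}\label{eq:wint}
\int_0^1(1-s)\left[\frac1a\Big(1-\frac{\kappa s}a\Big)^{-\theta}+\frac1b\Big(1+\frac{\kappa s}b\Big)^{-\theta}\right]ds,
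\end{equation}
and this integral equals \eqref{eq:w}.
\end{proof}

A profile and an admissible $k\neq0$ define a cell with a sphere of radius $R=1/|k|$. We set $g(x)=\varphi(s)$ where $|kx|^d=1+dks$, and $g(x)=0$ if $s\notin S$. In these coordinates the volume element is $P(g)\,ds$, and $\big||x|-R\big|=|\ell_k(s)|$. Transport along radii has cost $\int\big||x|-R\big|\,|g|\,dx$. It is optimal, as one sees by testing against the $1$-Lipschitz functions $\pm|x|$. Therefore
\begin{equation}\label{eq:cell}
\int\Psi(g)\,dx=P(g)\int_S\Psi(\varphi)\,ds,\qquad W_1(g_+,g_-)=P(g)\int_S|\ell_k\varphi|\,ds
\end{equation}
for every $\Psi$ as in Theorem \ref{thm:radial}. The step function in Lemma \ref{lem:bath}, with $k=1$ and $M=\kappa/d$, gives $g_\kappa$. So $W_1P=w(\kappa)m^2$ for $g_\kappa$, as claimed.

\subsection{Needles.}\label{sec:needles}
Let $u$ be a $1$-Lipschitz function on $\Omega$ with $\int uf=W_1(f_+,f_-)$. A \emph{needle} is the relative interior of a maximal nondegenerate segment in $\Omega$ along which $u$ changes at unit speed. Let $\mathcal T$ be the union of the needles. We parametrize each needle by $t=-u$. We use the Euclidean case of \cite[Theorems 1.4 and 1.5]{klartag}.

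\begin{theorem*}[Needle decomposition]
The needles are pairwise disjoint, and $x,y\in\mathcal T$ lie on the same needle if and only if $|u(x)-u(y)|=|x-y|$. There are a measure $\qq$ on the set of needles and, for $\qq$-a.e.\ needle $I$, a smooth density $h_I>0$ on $I$, with the following properties.
\begin{enumerate}
\item For measurable $\phi\geq0$, the map $I\mapsto\int_I\phi h_I\,dt$ is measurable and
$$\int_{\mathcal T}\phi\,dx=\int\Big(\int_I\phi\, h_I\,dt\Big)d\qq(I).$$
The union of a measurable family of needles is measurable.
\item $h_I^{1/(d-1)}$ is concave.
\item $f=0$ a.e.\ outside $\mathcal T$, and $\int_Ifh_I\,dt=0$ for a.e.\ $I$.
\end{enumerate}
\end{theorem*}

Define the mass, the cost and the flux of a needle by
$$m_I=\int_If_+h_I\,dt,\qquad C_I=\int_Iufh_I\,dt,\qquad F_I(t)=\int_{I\cap\{-u<t\}}fh_I.$$
Then $\int m_I\,d\qq=m$ and $\int C_I\,d\qq=W_1(f_+,f_-)$.

We claim that $F_I\geq0$ for a.e.\ $I$. Let $\gamma$ be an optimal plan. For $\gamma$-a.e.\ $(x,y)$ we have $x,y\in\mathcal T$ and $u(x)-u(y)=|x-y|$, so $x$ precedes $y$ on a common needle. Fix $t$, and let $U$ be the intersection of $\{-u<t\}$ with the union of the needles for which $F_I(t)<0$. For $\gamma$-a.e.\ pair, $y\in U$ implies $x\in U$. Hence
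$$0\leq\int_Uf\,dx=\int_{\{F_I(t)<0\}}F_I(t)\,d\qq,$$
and these needles form a null family. Taking all rational $t$ proves the claim.

We may assume $P(E)<\infty$. Choose $v_i\in C^\infty(\Omega)$ with
\begin{equation}\label{eq:vi}
\sum_i\|v_i-\one_E\|_{L^1}<\infty,\qquad\int_\Omega|\nabla v_i|\,dx\to P(E)
\end{equation}
(see \cite[Theorem 3.9]{afp}), and put $P_I=\liminf_i\int_I|\nabla v_i|\,h_I\,dt$. By Fatou's lemma,
\begin{equation}\label{eq:PI}
\int P_I\,d\qq\leq P(E).
\end{equation}
For a.e.\ $I$ we have $P_I<\infty$ and $v_i\to\one_E$ in $L^1(I,h_I\,dt)$. Since $h_I$ is continuous and positive, $\one_E$ then agrees a.e.\ on $I$ with a step function. Its jumps form a locally finite set $Y_I$, and lower semicontinuity of the weighted variation gives
\begin{equation}\label{eq:jumps}
\sum_{y\in Y_I}h_I(y)\leq P_I.
\end{equation}
A jump from $1$ to $0$, as $t$ increases, will be called an \emph{exit}.

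\subsection{Splitting a needle.}
Fix a needle with all the properties above, on which $E$ separates $f$. This excludes only a null family. Write $h=h_I$ and $F=F_I$, and list the exits as $z_1,z_2,\dots$ in any order.

\begin{lemma}\label{lem:split}
We have $f=\sum_jf_j$ a.e.\ on $I$, where $f_j=f\one_{A_j}$ for disjoint Borel sets $A_j$. Each $f_j$ is nonnegative to the left of $z_j$, nonpositive to the right of $z_j$, and satisfies $\int_If_jh\,dt=0$.
\end{lemma}

\begin{proof}
The function $F$ is Lipschitz and nonnegative, it vanishes at both ends of $I$, and $F'=fh$ a.e. Let $y>0$ and let $J$ be a component of $\{F>y\}$. On $J$ the function $F$ rises and later falls. It can rise only in $E$ and fall only outside $E$, so $J$ contains an exit. Label $J$ by the smallest index of an exit that it contains.

If $F'(t)$ exists and is nonzero, then $F(t)>0$ and $t$ is an endpoint of exactly one component of $\{F>F(t)\}$. It is the left endpoint if $F'(t)>0$ and the right endpoint if $F'(t)<0$. Put $t$ into $A_j$ if this component has label $j$. The component contains $z_i$ exactly when $F>F(t)$ at $z_i$ and at all points strictly between $t$ and $z_i$. So the sets $A_j$ are Borel. They are disjoint, they cover $\{f\neq0\}$ up to a null set, and $f_j$ has the required signs.

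By the area formula,
$$\int_If_jh\,dt=\int_{A_j}F'\,dt=\int_0^\infty\sum_{t\in A_j,\ F(t)=y}\operatorname{sgn}F'(t)\,dy.$$
For a.e.\ $y$ the set $F^{-1}(y)$ is finite, and $F'$ exists and is nonzero at each of its points. For such $y$, each component of $\{F>y\}$ with label $j$ contributes $+1-1=0$ to the sum.
\end{proof}

Put
$$h_j=h(z_j),\qquad m_j=\int_I(f_j)_+h\,dt,\qquad C_j=\int_I|t-z_j|\,|f_j|\,h\,dt.$$
Since $u=-t$ on $I$, Lemma \ref{lem:split} gives $\int_Iuf_jh=\int_I(z_j-t)f_jh=C_j$. Together with \eqref{eq:jumps} this yields
\begin{equation}\label{eq:sums}
\sum_jm_j=m_I,\qquad\sum_jC_j=C_I,\qquad\sum_jh_j\leq P_I.
\end{equation}

\subsection{Comparison with a sphere.}
Fix $j$ and let $k=h'(z_j)/((d-1)h_j)$. A concave function lies below its tangent. Applied to $h^{1/(d-1)}$, this gives $1+k(t-z_j)>0$ on $I$ and
$$h(t)\leq h_j\,(1+k(t-z_j))^{d-1}.$$
Introduce the coordinate $s(t)=h_j^{-1}\int_{z_j}^th$ and define a profile by $\varphi_j(s(t))=f_j(t)$. Integrating the last inequality shows that $k$ is admissible and that $|\ell_k(s(t))|\leq|t-z_j|$. Since $h\,dt=h_j\,ds$,
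\begin{equation}\label{eq:compare}
C_j\geq h_j\int|\ell_k\varphi_j|\,ds.
\end{equation}
The mass of $(\varphi_j)_+$ is $m_j/h_j$. If $m_j>0$, Lemma \ref{lem:bath} gives
\begin{equation}\label{eq:one}
C_j\geq\frac{m_j^2}{h_j}\,w\Big(\frac{dk\,m_j}{h_j}\Big)\geq c_d(a,b)\,\frac{m_j^2}{h_j}\,.
\end{equation}
The inequality between the outer terms is trivial if $m_j=0$.

\subsection{Adding up.}\label{sec:sum}
Both $E$ and its complement have positive measure, so $P(E)>0$. Let $M=m/P(E)$. We have
\begin{equation}\label{eq:square}
\frac{m_j^2}{h_j}\geq2Mm_j-M^2h_j,
\end{equation}
with equality only if $m_j=Mh_j$. By \eqref{eq:sums} and \eqref{eq:one},
$$C_I\geq c_d(a,b)\,(2Mm_I-M^2P_I).$$
Integrating and using \eqref{eq:PI}, we obtain
$$W_1(f_+,f_-)\geq c_d(a,b)\,(2Mm-M^2P(E))=c_d(a,b)\,\frac{m^2}{P(E)}\,.$$
This proves \eqref{eq:main}.

\subsection{Sharpness.}
Assume $a\geq b$. By \eqref{eq:wint}, $w$ is convex and $w'(0)=\frac\theta6(a^{-2}-b^{-2})\leq0$. Hence $c_d(a,b)$ is the infimum of $w$ over $(0,a]$. The quotient $W_1P/m^2$ is invariant under translations and dilations, so we may place a small copy $g$ of any $g_\kappa$ inside $\Omega$. This shows that the constant is optimal.

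Let $B$ be the ball of this copy. Approximate $g$ in $L^1$ by continuous functions with values in $[-b,a]$ that are positive in $B$ and negative outside $\overline B$. Multiply the heavier of the two parts by a factor tending to $1$, so that the mean is zero. The nodal set of each approximation is $\partial B$. The masses converge, and so do the costs because $\Omega$ is bounded. \qed

\section{Proof of the Proposition and the Corollary}

Let $\tau=a/b\geq1$.

\subsection{The three regimes.}
Formula \eqref{eq:wint} shows that $w$ is strictly convex. We have $w'(0)=0$ if $\tau=1$ and $w'(0)<0$ if $\tau>1$. At the right endpoint,
$$\frac{a^2}\theta\,w'(a)=\int_0^1s(1-s)^{-\theta}\,ds-\int_0^1\frac{s(1-s)\,\tau^2}{(1+\tau s)^{1+\theta}}\,ds.$$
This is positive for $\tau=1$. Since $1+\theta<2$, it decreases strictly to $-\infty$ as $\tau\to\infty$. Its zero is $\tau_d$. The formula for $\tau\geq\tau_d$ is the value $w(a)$.

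Let $d=2$ and $\kappa>0$. Write $w=\frac43N/\kappa^2$ with $N=b(r_1^3-1)-a(1-r_0^3)$. Since $\kappa=b(r_1^2-1)=a(1-r_0^2)$,
$$\frac N\kappa=(r_1-r_0)\left(1-\frac1{(1+r_0)(1+r_1)}\right),\qquad \frac{dN}{d\kappa}=\frac32(r_1-r_0).$$
So $w'(\kappa)=0$ if and only if $(1+r_0)(1+r_1)=4$. Writing $1+r_1=2y$ and $1+r_0=2/y$, we find $\tau=y^3$ and $w=(y+1)/(2by^2)$. The condition $r_0\geq0$ becomes $\tau\leq8$.

\subsection{The size of the constant.}
The optimal radial transport for $g_\kappa$ sends the radius $\rho\in(r_0,1)$ to
$$T(\rho)=\big(1+\tau(\rho^d-r_0^d)\big)^{1/d},\qquad\mbox{where}\quad T'\cdot(T/\rho)^{d-1}=\tau.$$
Let $D=T-\rho$ be the displacement. Let $t=t(\rho)\in(0,1)$ be the time at which the particle crosses the unit sphere, so that $(1-t)\rho+tT=1$. This identity and its derivative give
$$\frac1\rho=1-t+t\,\frac T\rho,\qquad -t'D=1-t+tT'.$$
By the superadditivity of the geometric mean, and since $d\geq2$ and $\tau\geq1$,
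$$-\frac{t'D}{\rho^{d-1}}=(1-t+tT')\Big(1-t+t\,\frac T\rho\Big)^{d-1}\geq(1-t+t\tau^{1/d})^d\geq(1-t+t\tau^{1/d})^2.$$
Therefore
$$\int_{r_0}^1\frac{\rho^{d-1}}{D}\,d\rho\leq\int_0^1\frac{dt}{(1-t+t\tau^{1/d})^2}=\tau^{-1/d}.$$
With $P=P(g_\kappa)$ we have $m=aP\int_{r_0}^1\rho^{d-1}d\rho$ and $W_1=aP\int_{r_0}^1D\rho^{d-1}d\rho$. The Cauchy--Schwarz inequality gives $m^2\leq W_1P\,a\tau^{-1/d}$. Thus $w(\kappa)\geq\tau^{1/d}/a$ on $(0,a]$. This is the lower bound in \eqref{eq:size}, and \eqref{eq:cor} follows.

For $g_a$ we have $P/m=d/a$, and no particle moves farther than $r_1=(1+\tau)^{1/d}\leq2\tau^{1/d}$. Hence $W_pP\leq2d\,m^{1+1/p}\tau^{1/d}/a$ for every $p$. This gives the upper bound in \eqref{eq:size} and the last statement of the Corollary. \qed

\section{Proof of Theorem \ref{thm:eq}}

Suppose that (1) and (2) hold, and let $M=m/P(E)$. Transport along the normals costs $P(E)M^2w(\kappa_*)$, by the computation in \S\ref{sec:cells}. So equality holds in \eqref{eq:main}.

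Conversely, assume equality. We may take $E$ such that $\Sigma=\partial E\cap\Omega$ is the support of the perimeter measure in $\Omega$ \cite[Proposition 12.19]{maggi}.

\subsection{Equality on the needles.}
All the inequalities used in \S\ref{sec:sum} must be equalities for a.e.\ needle, and \eqref{eq:PI} must be an equality too. Equality in the last part of \eqref{eq:sums} means that every jump is an exit, so a needle has at most one jump. If it has none, then $f=0$ on it and $P_I=0$. Call the needle \emph{active} if it has an exit $z_I$.

On an active needle, \eqref{eq:square} gives $m_I=Mh_I(z_I)$, and \eqref{eq:one} gives $k=\kappa_*/(dM)$. So $k$ is the same for all active needles. Let
$$\delta_-=-\ell_k(-M/a),\qquad\delta_+=\ell_k(M/b).$$
These are the numbers in the theorem, with $R=1/k$ if $a>b$ and $R=M/a$ if $a=b$. By equality in Lemma \ref{lem:bath} and in \eqref{eq:compare}, the needle contains the interval $(z_I-\delta_-,z_I+\delta_+)$. The function $f$ equals $a$ on the part of this interval before $z_I$, equals $-b$ on the part after $z_I$, and vanishes on the rest of the needle. Moreover
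\begin{equation}\label{eq:active}
h_I(z_I+t)=h_I(z_I)(1+kt)^{d-1}\quad\mbox{for }-\delta_-<t<\delta_+,\qquad\int_{\rm active}h_I(z_I)\,d\qq=P(E).
\end{equation}
Let $\Sigma_0\subset\Sigma$ be the set of exits of active needles.

\subsection{Regularity of the interface.}
Let $\delta=\frac13\min(\delta_-,\delta_+)$. Let $x,x'$ be points on active needles, each within distance $\delta$ of the exit of its needle. Let $e,e'$ be the directions in which $u$ decreases along these needles. We use a standard estimate for transport rays (compare \cite{eg}). Adding the Lipschitz bounds for $u(x-\delta e)-u(x'+\delta e')$ and $u(x'-\delta e')-u(x+\delta e)$ gives
$$4\delta\leq|x-x'-\delta(e+e')|+|x-x'+\delta(e+e')|\leq2\sqrt{|x-x'|^2+\delta^2|e+e'|^2}.$$
Hence $|e-e'|\leq|x-x'|/\delta$. We extend these directions to a Lipschitz vector field $e$ on $\R^d$ with $|e|\leq1$.

Let $\zeta(x)=(1-\operatorname{dist}(x,\Sigma_0))_+$, and let $v_i$ be as in \eqref{eq:vi}. On an active needle, $v_i$ converges in $L^1_{\rm loc}$ to a function that drops by $1$ at $z_I$. So
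$$\liminf_i\int_I\zeta\,(-e\cdot\nabla v_i)_+\,h_I\,dt\geq h_I(z_I).$$
Let $\partial^*E$ be the reduced boundary and $\nu$ its outer normal. Reshetnyak's continuity theorem \cite[Theorem 2.39]{afp}, Fatou's lemma and \eqref{eq:active} give
$$\int_{\partial^*E\cap\Omega}\zeta\,(e\cdot\nu)_+\,d\HH=\lim_i\int_\Omega\zeta\,(-e\cdot\nabla v_i)_+\,dx\geq P(E).$$
It follows that $\zeta=1$ and $\nu=e$ a.e.\ on $\partial^*E\cap\Omega$. In particular $\Sigma_0$ is dense in $\Sigma$. If the normal of a set of finite perimeter agrees a.e.\ with a continuous vector field, then its boundary is a $C^1$ hypersurface with that normal \cite[Theorem 4.11]{giusti}. Thus $\Sigma$ is of class $C^{1,1}$ and $\nu=e$ on all of $\Sigma$.

\subsection{The curvature.}
Let $\Theta(z,t)=z+t\nu(z)$ on $\Sigma\times(-\delta_-,\delta_+)$. Approximating $z\in\Sigma$ by points of $\Sigma_0$, we see that the segment $\Theta(z,\cdot)$ lies in $\overline\Omega$ and that $u$ decreases along it at unit speed. The segment is open and contains $z\in\Omega$, so by convexity it lies in $\Omega$. It is therefore part of a needle, and this needle leaves $E$ transversally at $z$. Unless the needle belongs to the exceptional null family, it is active and $z$ is its only exit. Hence a.e.\ point of the image of $\Theta$ has exactly one preimage, and $f$ has the form stated in (2).

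Let $k_1,\dots,k_{d-1}$ be the principal curvatures of $\Sigma$, which are defined a.e.\ and bounded. Take a Borel set $A\subset\Sigma$ and a small $t>0$. We compute the volume of $\Theta(A\times(0,t))$ by the area formula and by \eqref{eq:active}:
$$\int_A\int_0^t\prod_{i=1}^{d-1}(1+\sigma k_i)\,d\sigma\,d\HH=\int_{\{z_I\in A\}}h_I(z_I)\,d\qq\cdot\int_0^t(1+\sigma k)^{d-1}\,d\sigma.$$
Dividing by $t$ and letting $t\to0$ shows that the first factor on the right is $\HH(A)$. Since $A$ and $t$ are arbitrary, the polynomials $\prod_i(1+\sigma k_i)$ and $(1+\sigma k)^{d-1}$ coincide at a.e.\ point of $\Sigma$. So $k_i=k$ a.e.\ for every $i$. The Lipschitz map $z\mapsto\nu(z)-kz$ then has zero tangential derivative and is constant on each component of $\Sigma$. This is (1). The area formula, with nonvanishing Jacobian $(1+kt)^{d-1}$, now shows that $\Theta$ is one-to-one outside a null subset of its domain. \qed

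\section{Proof of Theorems \ref{thm:radial} and \ref{thm:inf}}

\subsection{Proof of Theorem \ref{thm:radial}.}
Under a dilation by $\lambda$, both sides of the inequality are multiplied by $\lambda^d$. Every cell has a copy inside $\Omega$, so the condition on cells is necessary.

Assume that it holds. By \eqref{eq:cell},
$$\int_S\Psi(\varphi)\,ds\leq\Big(\int_S|\ell_k\varphi|\,ds\Big)^{1/2}$$
for every profile and every admissible $k\neq0$. As $S$ is bounded, all small $k$ are admissible, and the case $k=0$ follows by continuity. The proof of Theorem \ref{thm:main} up to \eqref{eq:compare} did not use the values of $a$ and $b$. For the profiles $\varphi_j$ constructed there,
$$\int_I\Psi(f_j)\,h\,dt=h_j\int\Psi(\varphi_j)\,ds\leq\sqrt{C_jh_j}.$$
The sets $A_j$ are disjoint and $\Psi(0)=0$. So \eqref{eq:sums} and the Cauchy--Schwarz inequality give $\int_I\Psi(f)h_I\,dt\leq\sqrt{C_IP_I}$. We integrate over the needles and apply the Cauchy--Schwarz inequality once more, together with \eqref{eq:PI}. \qed

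\subsection{Proof of Theorem \ref{thm:inf}.}
We add a common background to supply and demand, which turns the extremal transport into a dilation. We then argue as in McCann's proof of the Brunn--Minkowski inequality \cite{mccann}.

We need the following facts on the optimal map $T$ between two compactly supported densities $\rho_0,\rho_1$ for the cost $|x-y|^p$, $1<p<\infty$; see \cite[Theorems 6.2.4 and 6.2.7 and the proof of Proposition 9.3.9]{ags}. At $\rho_0$-a.e.\ point, $T$ has an approximate differential $DT$. It is diagonalizable with nonnegative eigenvalues, and $\det DT=\rho_0/\rho_1(T)$. For $0<t<1$, the map $T_t=(1-t)\,\mathrm{id}+tT$ is one-to-one outside a $\rho_0$-null set, and the change of variables formula holds for it.

Let $K=\frac da((1+a/b)^{1/d}-1)$ and $W_\infty(f_+,f_-)<r<r'$. Let $\gamma$ be a plan from $f_+$ to $f_-$ that is concentrated on $\{|x-y|\leq r\}$. For an open set $A\subset\Omega$, let $A^\varepsilon$ be the set of points of $\Omega$ at distance at most $\varepsilon$ from some point of $A$. We claim that
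\begin{equation}\label{eq:growth}
|A^{tr'}|-|A|\geq tK\,\gamma\big(A\times(\Omega\setminus A)\big)\qquad\mbox{for }0<t<1.
\end{equation}
Let $\psi_+\leq a\one_A$ and $\psi_-\leq b\one_{\Omega\setminus A}$ be the marginals of the restriction of $\gamma$ to $A\times(\Omega\setminus A)$. Put
$$\rho_0=\psi_++b\one_A,\qquad\rho_1=\psi_-+b\one_A\leq b.$$
Then $W_\infty(\rho_0,\rho_1)\leq r$. Let $T$ be the optimal map for the exponent $p$, and let $G_p=\{x\in A:|T(x)-x|\leq r'\}$. By Markov's inequality, $b\,|A\setminus G_p|\leq(r/r')^p\int\rho_0$, which tends to $0$ as $p\to\infty$. Almost everywhere on $A$ we have $\det DT\geq1+\psi_+/b$, and hence
$$\det DT_t\geq\big(1-t+t(1+\psi_+/b)^{1/d}\big)^d\geq1+td\big((1+\psi_+/b)^{1/d}-1\big)\geq1+tK\psi_+.$$
The last step uses the concavity of $y\mapsto(1+y/b)^{1/d}$ on $[0,a]$. Since $\Omega$ is convex, $T_t$ maps $G_p$ into $A^{tr'}$, up to a null set. So $|A^{tr'}|\geq\int_{G_p}(1+tK\psi_+)\,dx$, and \eqref{eq:growth} follows as $p\to\infty$.

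Let $v\in C^\infty(\R^d)$. Apply \eqref{eq:growth} to $A=\{v>s\}\cap\Omega$ and integrate over $s\in\R$. This gives
$$\int_\Omega\Big(\sup_{|y-x|\leq tr'}v(y)-v(x)\Big)dx\geq tK\int(v(x)-v(y))_+\,d\gamma\geq tK\int_\Omega vf\,dx.$$
Dividing by $t$ and letting $t\to0$, we get $r'\int_\Omega|\nabla v|\geq K\int_\Omega vf$. By density this holds for all $v\in W^{1,1}(\Omega)$. Using the functions in \eqref{eq:vi}, we obtain $r'P(E)\geq Km$, which proves the inequality.

For $g_a$, the radial displacement $(1+(a/b)\rho^d)^{1/d}-\rho$ is convex on $[0,1]$, with endpoint values $1$ and $r_1-1$. If $a/b\geq2^d-1$, then $r_1\geq2$, so $W_\infty\leq r_1-1$. Since $P/m=d/a$, equality holds. \qed

\section{Further Remarks}

\subsection{Other norms.}
The supremum norms need only control most of the mass. Let $1<q_+,q_-<\infty$, and define $a$ and $b$ by
$$a^{q_+-1}=\frac4m\int f_+^{q_+}dx,\qquad b^{q_--1}=\frac4m\int f_-^{q_-}dx.$$
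At most a quarter of the supply lies in $\{f_+>a\}$, and at most a quarter of the demand lies in $\{f_->b\}$. Remove from an optimal plan all pairs that start or end in these sets. What remains has mass at least $m/2$. Its marginals are the two parts of a function with values in $[-b,a]$ that is separated by $E$. Hence
$$W_1(f_+,f_-)\cdot P(E)\geq\tfrac14\,c_d(a,b)\,m^2$$
with these values of $a$ and $b$.

\subsection{Other domains.}
Let $\Omega$ be a bounded connected Lipschitz domain, not necessarily convex. By the trace and Poincar\'e inequalities, one of the sets $E$ and $E\cup(\R^d\setminus\Omega)$ has perimeter at most $C_\Omega P(E)$ in $\R^d$. Both sets separate the extension of $f$ by zero. Applying Theorem \ref{thm:main} in a ball containing $\Omega$, we see that \eqref{eq:main} and \eqref{eq:cor} hold on $\Omega$ up to the factor $C_\Omega$.

\subsection{The exact constant for $W_p$.}\label{sec:open}
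For $a>b$, the Corollary determines the best constant for $W_p$ up to the factor $2d$. We have found it exactly for $p=1$, and for $p=\infty$ when $a/b\geq2^d-1$. In the other cases the displacement of the radial candidates is not constant, so H\"older's inequality loses something. The proof of Theorem \ref{thm:main} does not apply directly either, because the needles do not carry the optimal $W_p$ transport. We do not know whether radial functions are extremal for every $p$.

\begin{thebibliography}{99}

\bibitem{afp} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{ags} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{cmo} T. Carroll, X. Massaneda and J. Ortega-Cerd\`a, An enhanced uncertainty principle for the Vaserstein distance, Bull. Lond. Math. Soc. 52 (2020), 1158--1173.

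\bibitem{cf} F. Cavalletti and S. Farinelli, Indeterminacy estimates and the size of nodal sets in singular spaces, Adv. Math. 389 (2021), 107919.

\bibitem{co} E. Cinti and F. Otto, Interpolation inequalities in pattern formation, J. Funct. Anal. 271 (2016), 3348--3392.

\bibitem{df} N. De Ponti and S. Farinelli, Indeterminacy estimates, eigenfunctions and lower bounds on Wasserstein distances, Calc. Var. Partial Differential Equations 61 (2022), 131.

\bibitem{ds} Q. Du and A. Sagiv, Minimizing optimal transport for functions with fixed-size nodal sets, J. Nonlinear Sci. 33 (2023); arXiv:2110.14837.

\bibitem{eg} L. C. Evans and W. Gangbo, Differential equations methods for the Monge--Kantorovich mass transfer problem, Mem. Amer. Math. Soc. 137 (1999), no. 653.

\bibitem{giusti} E. Giusti, \emph{Minimal Surfaces and Functions of Bounded Variation}, Birkh\"auser, 1984.

\bibitem{klartag} B. Klartag, Needle decompositions in Riemannian geometry, Mem. Amer. Math. Soc. 249 (2017), no. 1180; arXiv:1408.6322.

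\bibitem{led} M. Ledoux, Sobolev--Kantorovich inequalities, Anal. Geom. Metr. Spaces 3 (2015), 157--166.

\bibitem{lpr} L. Lussardi, M. A. Peletier and M. R\"oger, Variational analysis of a mesoscale model for bilayer membranes, J. Fixed Point Theory Appl. 15 (2014), 217--240.

\bibitem{maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{mccann} R. J. McCann, A convexity principle for interacting gases, Adv. Math. 128 (1997), 153--179.

\bibitem{pr} M. A. Peletier and M. R\"oger, Partial localization, lipid bilayers, and the elastica functional, Arch. Ration. Mech. Anal. 193 (2009), 475--537.

\bibitem{ss} A. Sagiv and S. Steinerberger, Transport and interface: an uncertainty principle for the Wasserstein distance, SIAM J. Math. Anal. 52 (2020), 3039--3051.

\bibitem{stein} S. Steinerberger, A metric Sturm--Liouville theory in two dimensions, Calc. Var. Partial Differential Equations 59 (2020), 12.

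\end{thebibliography}

\end{document}
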